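# Stochastic differential equations driven by free Brownian motion: failure of the Zvonkin–Veretennikov theorem and strong solutions in the bulk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether additive free Brownian noise restores strong well-posedness for equations with irregular drift. In general it does not: pathwise uniqueness holds for all bounded drifts with a given concave modulus of continuity if and only if the modulus satisfies Osgood's condition. In particular, there is a drift that is Hölder of every order below one for which no strong solution exists, although every finite matrix version of the equation has one. Regularization does occur in the bulk of the spectrum. By means of a Krylov-type estimate, we prove strong existence and pathwise uniqueness for drifts of any positive Hölder exponent, as long as the spectral density is positive where the drift is not Lipschitz. Hölder continuity cannot be replaced by continuity there.

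**Keywords:** free Brownian motion; Krylov estimates; Osgood condition; pathwise uniqueness; regularization by noise; strong solutions.

## 1. Introduction

We consider the free stochastic differential equation
$$X_t=X_0+\int_0^t b(s,X_s)\,ds+S_t,\qquad t\in[0,T].\tag{1.1}$$
Here $S$ is a free Brownian motion, $X_t$ is a self-adjoint operator, and the bounded continuous real function $b$ acts by functional calculus. Biane and Speicher [7] studied such equations as the large $N$ form of the Hermitian matrix diffusion
$$dX^N_t=b(t,X^N_t)\,dt+dB^N_t,\tag{1.2}$$
whose eigenvalues perform Dyson Brownian motion with an external force.

By the theorem of Zvonkin [21] and Veretennikov [19], (1.2) has a unique strong solution for every $N$ and every bounded Borel $b$. Classical counterexamples require drifts of negative regularity, such as those of Hess-Childs and Rowan [13]. For free equations, the strong well-posedness theorems known to us rest on Lipschitz-type hypotheses, which would suffice without any noise. This applies to [7], to Kargin [16], and to the recent results of Wei and Yin [20] and Jekel, Kemp and Nikitopoulos [15]. Dabrowski [10, 11] constructed stationary solutions for much more singular coefficients. To our knowledge, it has remained open whether the Zvonkin–Veretennikov theorem has a free analogue, even for Hölder drifts.

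Our purpose is to answer this question. We prove three results.

- For a concave modulus $\omega$, pathwise uniqueness holds for all bounded drifts with modulus $O(\omega)$ if and only if $\int_0^1dr/\omega(r)=\infty$. When the integral converges, there is an autonomous drift, smooth except at one point, with no strong solution on any time interval (Theorem 6.1).
- If $b$ is Hölder of any positive order, then (1.1) is strongly well posed, for natural initial data, until the spectral density first vanishes at a point where $b$ is not Lipschitz. This covers Peano's example started from zero (Theorem 7.1).
- For merely continuous $b$, strong solutions can fail to exist even when the density is positive at the only singular point (Theorem 6.2).

The difficulty is that two solutions need not commute, and they can differ while having the same spectrum. We work with the overlap of their spectral projections. It satisfies a closed quadratic equation, which we linearize around the diagonal with a controlled remainder. A small periodic modulation of the density makes the linearization unstable. Placing such modulations at a sequence of scales carries an infinitesimal discrepancy to a fixed size in finite time.

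Several ingredients have antecedents. Evolution equations for eigenvector overlaps appear in Allez and Bouchaud [1]. Conditioning on the noise and perturbing it are familiar tests for strong solutions; see Le Jan and Raimond [17] and Tsirelson [18]. Uniqueness in law and Krylov estimates were combined for classical equations by Gyöngy and Pardoux [12], and for fractional noise with jumps by Bai and Ma [2]. The passage from one strong solution and uniqueness in law to pathwise uniqueness is as in Cherny [9].

Section 2 collects notation, and Section 3 formulates the problem. Section 4 contains auxiliary facts about weak solutions. Section 5 derives the overlap equation. The counterexamples are in Section 6, and the positive result is in Section 7.

## 2. Preliminaries

We write $\langle x\rangle=(1+x^2)^{1/2}$, and $h=x-x'$ for a point $(x,x')$ of the plane. We fix an even smooth function $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. The Hilbert transform is $H\rho(x)=\mathrm{p.v.}\int\rho(y)(x-y)^{-1}dy$, so that $H\partial_x=\pi|D|$. The positive constants $c,C$ may change from line to line.

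### 2.1. Divided differences

Let $f[x_0,\dots,x_j]$ denote divided differences, and put $\partial f(x,x')=f[x,x']$. For a compactly supported finite measure $\mu$ and a function $b$, set
$$Af(x)=\int f[x,x,y]\,\mu(dy),\qquad \mathcal Af=bf'+Af .$$
A subscript $x$ indicates the variable on which an operator acts. The Leibniz rule and the formula $\partial_{x_i}f[x_0,\dots,x_j]=f[x_0,\dots,x_j,x_i]$ give
$$\mathcal A(fg)=f\mathcal Ag+g\mathcal Af+\int f[\cdot,y]\,g[\cdot,y]\,\mu(dy),\tag{2.1}$$
$$(Af)[x_0,\dots,x_j]=\sum_iA_{x_i}f[x_0,\dots,x_j],\qquad \partial(\mathcal Af)=(\mathcal A_x+\mathcal A_{x'}+b[x,x'])\,\partial f.\tag{2.2}$$
Off the diagonal, define
$$\mathcal Lw=(\mathcal A_x+\mathcal A_{x'})w+2b[x,x']\,w .$$
Then (2.1) and (2.2) yield
$$\mathcal L\big((\partial f)^2\big)=2\,\partial f\,\partial(\mathcal Af)+2\int f[x,x',y]^2\mu(dy).\tag{2.3}$$
When $\mu=\rho\,dx$ and $b=-H\rho$, the operators $\mathcal A$ and $\mathcal L$ become
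$$L_\rho f(x)=\mathrm{p.v.}\!\int\frac{f(y)-f(x)}{(y-x)^2}\rho(y)\,dy,$$
$$\mathcal L_\rho w(x,x')=\mathrm{p.v.}\!\int\Big[\frac{w(y,x')-w(x,x')}{(y-x)^2}+\frac{w(x,y)-w(x,x')}{(y-x')^2}+\frac{2w(x,x')}{(y-x)(y-x')}\Big]\rho(y)\,dy.\tag{2.4}$$

### 2.2. Free stochastic calculus

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$ and a filtration $(\mathcal M_t)$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the norm of $L^2(\tau)$. A free Brownian motion is an adapted process $S$ with $S_0=0$ such that $S_t-S_s$ is semicircular of variance $t-s$ and free from $\mathcal M_s$.

We use the calculus of [6], with the notation $(a\otimes a')\#dS=a\,dS\,a'$. The map $U\mapsto\int U_s\#dS_s$ is an isometry from adapted elements of $L^2(ds\otimes\tau\otimes\tau)$ into $L^2(\tau)$, and its values are martingales. The Itô product rule holds with $dS\,a\,dS=\tau(a)\,dt$. Thus, if $X$ satisfies (1.1), $\mu_t$ is the spectral law of $X_t$, and $f$ is a polynomial,
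$$f(X_t)=f(X_0)+\int_0^t\partial f(X_s)\#dS_s+\int_0^t(\mathcal A_sf)(X_s)\,ds.\tag{2.5}$$
Here $\mathcal A_s$ is formed with $b(s,\cdot)$ and $\mu_s$.

Let $F_Y$ be the spectral distribution function of $Y$. We need three further facts.

**(F1)** If $\|Y-Y'\|\le r$, then $F_Y(x-r)\le F_{Y'}(x)\le F_Y(x+r)$. This is the minimax principle.

**(F2)** Free additive convolution with a fixed measure does not increase the uniform distance between distribution functions [3, Proposition 4.13].

**(F3)** If $\mathcal N_i\subset\mathcal M_i$, the trace-preserving conditional expectation $\mathcal M_1*\mathcal M_2\to\mathcal N_1*\mathcal N_2$ acts letter by letter on alternating centred words [8].

## 3. The problem

Throughout, $b$ is bounded and continuous, and the initial law $\mu_0$ has compact support.

**Definition 3.1.** A *(weak) solution* consists of a filtered tracial von Neumann algebra, a free Brownian motion $S$, and an adapted norm-continuous self-adjoint process $X$ satisfying (1.1). Its *law* is the collection of joint moments of $(X_t)_{t\le T}$.

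**Definition 3.2.** A solution is *strong* if $X_t\in\mathcal N_t:=W^*(X_0,S_s:s\le t)$ for all $t$. *Pathwise uniqueness* holds for $\mu_0$ if any two solutions with initial law $\mu_0$ coincide whenever they share the filtered algebra, $X_0$ and $S$.

Every solution satisfies
$$\|X_t-X_s\|\le\|b\|_\infty|t-s|+2|t-s|^{1/2}.\tag{3.1}$$
We let $I$ be a compact interval containing the supports of all the $\mu_t$.

The positive result uses the following hypothesis.

**Assumption 3.1.**

(i) For some $\alpha\in(0,1)$, the function $b$ is $\alpha$-Hölder in $x$, uniformly in $t$.

(ii) There is a compact set $\Sigma$ such that $b$ is Lipschitz in $x$, uniformly in $t$, on every compact interval disjoint from $\Sigma$.

**Remark 3.1.** Solutions pass to limits. Let $b_n\to b$ boundedly and locally uniformly, and let $X^n$ be solutions with drifts $b_n$ and $\sup_n\|X^n_0\|<\infty$. Form the tracial ultraproduct of their filtered algebras. Freeness is a condition on moments, so $(S^n)$ defines a free Brownian motion. Polynomial approximation and (3.1) show that Riemann sums approximate the drift integrals uniformly in $n$. Hence $(X^n)$ defines a solution with drift $b$. The same construction applies to several solutions on a common algebra.

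Smooth functions are operator Lipschitz on bounded sets. For a bounded smooth drift, Picard iteration therefore gives a unique solution, and it is strong. It follows that weak solutions always exist.

## 4. Auxiliary results on weak solutions

We first need some regularity of the density. The case $b=0$ is due to Biane [5], and the bound in (i) for Lipschitz drifts is in [4, part II]. We use complex characteristics, as in [14].

**Lemma 4.1.** *Let Assumption 3.1(i) hold, and let $X$ be a solution.*

(i) *For $t>0$, $\mu_t$ has a density $\rho_t\le Ct^{-1/2}$.*

(ii) *For $t_0>0$, $\rho_t(x)$ is continuous on $[t_0,T]\times\mathbb R$. For each $c>0$ there is $\beta>0$ such that $\rho_t$ and $H\rho_t$ are $\beta$-Hölder, uniformly in $t\ge t_0$, on every interval where $\rho_t\ge c$.*

*The constants and the spatial modulus of continuity of $\rho_t$ depend only on $\alpha,T,t_0,c$ and a bound for the Hölder norm of $b$. If $\mu_0$ has a Hölder density on $\mathbb R$, then (ii) holds with $t_0=0$, with constants depending also on that density.*

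*Proof.* For $z=x+i\eta$ with $\eta>0$, put $G_t(z)=\int(z-u)^{-1}\mu_t(du)$ and $P_t=-\operatorname{Im}G_t\in(0,1/\eta]$. The trace of (2.5) gives $\partial_tG+GG'=\int b(t,u)(z-u)^{-2}\mu_t(du)$.

By Peano's theorem, $\dot z_s=G_s(z_s)+b(s,x_s)$ can be solved backwards from any $(t,z)$. Along such a curve,
$$\dot\eta=-P,\qquad \tfrac{d}{ds}G=E_1,\qquad \tfrac d{ds}G'=-(G')^2-2E_2,\qquad E_j=\int\frac{b(s,u)-b(s,x)}{(z-u)^{j+1}}\,\mu_s(du).$$
Suppose $P\le M$ at all heights at least $\eta_t$ during $[s,t]$. Since $\mu([x-r,x+r])\le2rP(x+ir)$, a dyadic decomposition gives $|E_j|\le CM\eta^{\alpha-j}$. Hence $|\frac d{ds}P^2|\le CM\eta^{\alpha-1}|\dot\eta|$, and
$$|P_t(z_t)^2-P_s(z_s)^2|\le CM(\eta_s-\eta_t)^\alpha.\tag{4.1}$$

(i) Fix $\eta_*>0$, and let $M_*$ be the finite supremum of $\sqrt t\,P_t(z)$ over $t\le T$ and $\eta\ge\eta_*$. Suppose $P_t(z)>2t^{-1/2}$. This inequality cannot persist along the curve on all of $[t/2,t]$, since then $\eta_{t/2}>\sqrt t$, contradicting $P\le1/\eta$. So $P_s(z_s)=2t^{-1/2}$ for some $s\ge t/2$, and $\eta_s\le\sqrt t/2$. Now (4.1) gives $M_*^2\le4+CM_*$, uniformly in $\eta_*$.

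If $\rho_0$ is bounded, use (4.1) with $s=0$ and $M=\sup_{\eta\ge\eta_*}P$ instead. This gives $M^2\le\pi^2\|\rho_0\|_\infty^2+CM^{1+\alpha}$, a bound up to time zero.

(ii) Let $M$ bound $P$ for times at least $t_0/2$. Suppose $t\ge t_0$, $\eta\le1$ and $P_t(z)\ge c$. By (4.1), $P\ge c/2$ along the curve on $[t-\delta,t]$, for a fixed small $\delta$. The Schwarz–Pick inequality for $\exp(-\pi G/2M)$ reads
$$|G'|\le\frac{\sin\vartheta}{\vartheta}\,\frac P\eta,\qquad\vartheta=\frac{\pi P}{2M}.$$
Thus $\eta|G'|\le(1-\beta)P$ on this part of the curve, for some $\beta\in(0,\alpha)$. Consequently,
$$\tfrac d{ds}\big(\eta^{1-\beta}|G'|\big)\le\eta^{-\beta}|G'|\big(\eta|G'|-(1-\beta)P\big)+C\eta^{\alpha-\beta-1}\le C\eta^{\alpha-\beta-1}|\dot\eta|.$$
Since $c\delta/2\le\eta_{t-\delta}\le1+M\delta$, integration gives $|G_t'(z)|\le C\eta^{\beta-1}$. If $\rho_0$ is Hölder and $t<\delta$, stop the curve at time zero, where this bound holds for small $\beta$.

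It follows that $\max(P_t,c)$ is uniformly Hölder up to the real axis, for every $c>0$. So the $P_t$ are equicontinuous up to the axis, and $\rho_t=P_t(\cdot+i0)/\pi$ is jointly continuous. Above an interval where $\rho_t\ge c$, we have $P_t\ge c$ in a rectangle of fixed height. There $G_t$ is $\beta$-Hölder, and its boundary value is $H\rho_t-i\pi\rho_t$. ∎

The next lemma links strong existence to pathwise uniqueness. Its first step is an operator version of the spectral comparison used in [4].

**Lemma 4.2.** *Suppose some solution with initial law $\mu_0$ has densities $\rho_t\le Ct^{-1/2}$. Then all solutions with initial law $\mu_0$ have the same law. If one of them is strong, then all are strong and pathwise uniqueness holds.*

*Proof.* Let $X$ be the given solution and $X'$ another one. Choose $\tilde b\in C_c^\infty(\mathbb R^2)$ with $|b-\tilde b|\le\varepsilon$ on $[0,T]\times I$.

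*Step 1: marginals.* Put $d_t=\|F_{X_t}-F_{X_t'}\|_\infty$. For small $\delta$, both solutions satisfy
$$\|X_{t+\delta}-X_t-\delta\tilde b(t,X_t)-(S_{t+\delta}-S_t)\|\le2\varepsilon\delta,$$
and $x\mapsto x+\delta\tilde b(t,x)$ is increasing. By (F1), (F2) and the density bound, $d_{t+\delta}\le d_t+C\varepsilon\delta(t+\delta)^{-1/2}$. Summing gives $d_t\le C\varepsilon$. Hence the marginals agree.

*Step 2: test functions.* Let $f\in C_b^\infty$ be nondecreasing, and let $\delta>0$. Consider
$$\partial_su+\tilde bu'+A_su+\delta u''=0\quad(0<s\le t),\qquad u_t=f.$$
We have $(A_sv)^{(k)}(x)=(k+1)!\int v[x,\dots,x,y]\,\mu_s(dy)$, with $x$ repeated $k+2$ times. The integrand is at most $C\|v\|_{C^{k+3/2}}|x-y|^{-1/2}$. So $A_s:C_b^{k+3/2}\to C_b^k$ is bounded, locally uniformly in $s>0$. The heat semigroup at time $r$ maps back with norm $O(r^{-3/4})$. Duhamel iteration therefore produces a solution that is smooth in $x$.

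Put $\mathcal D_j=\partial_s+\sum_{i=0}^j(\tilde b(x_i)\partial_{x_i}+A_{x_i})+\delta(\sum_i\partial_{x_i})^2$. Taking divided differences and using (2.2), we get
$$(\mathcal D_1+\tilde b[x_0,x_1])\,u[x_0,x_1]=0,$$
$$(\mathcal D_2+\tilde b[x_0,x_1]+\tilde b[x_0,x_2])\,u[x_0,x_1,x_2]=-\tilde b[x_0,x_1,x_2]\,u[x_1,x_2].$$
The maximum principle for bounded solutions applies, since $Av\le0$ at a global maximum of $v$ and $A(x^2)=1$. It gives $|u|\le\|f\|_\infty$ and $u'\ge0$. It also bounds $u'$ and $u''$ independently of $s$ and $\delta$. In particular, $u$ extends continuously to $s=0$, and $\int u'\,dx\le2\|f\|_\infty$.

Now $(\partial_s+\mathcal A_s)u=(b-\tilde b)u'-\delta u''$. For small $\delta$, the density bound gives
$$\int_0^t\|(\partial_s+\mathcal A_s)u\|_{L^1(\mu_s)}\,ds\le C_f\,\varepsilon.\tag{4.2}$$

*Step 3: joint moments.* Suppose the laws agree on a finite set of times with maximum $s$. Let $Z_1,\dots,Z_k$ be monomials in $X$ at those times. For $t\ge s$, let $\Psi_t(f_1,\dots,f_k)$ be $\tau(f_1(X_t)Z_1\cdots f_k(X_t)Z_k)$ minus the same expression for $X'$. We show that $\Psi_t=0$ by induction on $k$.

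For polynomials $f_i$, apply the Itô product rule. Each cross term is a product of two traces of the same form with fewer than $k$ factors. These cancel by the induction hypothesis, leaving
$$\tfrac d{dt}\Psi_t(f_1,\dots,f_k)=\sum_i\Psi_t(f_1,\dots,\mathcal A_tf_i,\dots,f_k),\qquad\Psi_s=0.$$
Moreover, $|\Psi_t(f_1,\dots,f_k)|\le C\|f_i\|_{L^1(\mu_t)}\prod_{j\ne i}\|f_j\|_{C(I)}$. So the equation extends to time-dependent $C^{1,2}$ test functions. Inserting those of Step 2 and letting $\varepsilon\to0$ in (4.2) gives $\Psi_t=0$ for nondecreasing $f_i\in C_b^\infty$. Their span contains all polynomials on $I$. Adding one time after another, we conclude that the laws agree.

By (1.1), the joint law of $(X,S)$ is then determined too. If polynomials in $X_0$ and $(S_r)_{r\le t}$ converge to $X_t$ in $L^2$ for one solution, the same polynomials do so for every solution. This proves the last assertion. ∎

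**Lemma 4.3.** *If $\rho\in C_c^\infty$ is a probability density, $b=-H\rho$ and $\mu_0=\rho\,dx$, then $\mu_t=\mu_0$ for all $t$.*

*Proof.* Put $g_t=F_{X_t}-F_{X_0}$. Lemma 4.1(i) and the trace of (2.5) give $\partial_tg=-\rho_tHg'$. Both $g'$ and $\partial_tg$ are locally bounded in $L^2$ for $t>0$. Hence
$$\tfrac d{dt}\int g\,Hg'\,dx=-2\int\rho_t(Hg')^2dx\le0.$$
As $t\downarrow0$, we have $\|g_t\|_{L^2}\le Ct^{1/2}$ by (F1) and (3.1), and $\|g'_t\|_{L^2}\le Ct^{-1/4}$. So the nonnegative quantity $\int g\,Hg'\,dx$ vanishes identically, and $g=0$. ∎

## 5. The overlap of two solutions

For a function $\phi(x,x')$, let $\phi[x,y;x',y']$ be its divided difference in each of the two variables. Put
$$B_\phi(\Pi,\Pi')=\iint\phi[x,y;x',y']\,\Pi(dx,dx')\,\Pi'(dy,dy').$$

**Definition 5.1.** Let $(\mu_t)$ be the spectral laws of a solution, and let $0\le\varepsilon\le1$. An *$\varepsilon$-overlap* is a weakly continuous family of symmetric probability measures $\Pi_t$ on $I^2$ with marginals $\mu_t$, such that $\Pi_0$ is carried by the diagonal and, for all polynomials $\phi$,
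$$\frac d{dt}\int\phi\,d\Pi_t=\int(\mathcal A_x+\mathcal A_{x'})\phi\,d\Pi_t+(1-\varepsilon)B_\phi(\Pi_t,\Pi_t).\tag{5.1}$$
We write $\nu_t=\frac12h^2\Pi_t$ and $m(t)=\nu_t(I^2)$.

**Lemma 5.1.**

(i) *Let $S^1,S^2$ be free Brownian motions whose increments are free from each other and jointly free from the past. Put $S^\pm=\sqrt{1-\varepsilon/2}\,S^1\pm\sqrt{\varepsilon/2}\,S^2$. Let $X^\pm$ solve (1.1) with noises $S^\pm$ and a common initial value, and define $\int f\otimes g\,d\Pi_t=\tau(f(X_t^+)g(X_t^-))$. If each $\Pi_t$ is symmetric, then $\Pi$ is an $\varepsilon$-overlap, and $m(t)=\frac12\|X^+_t-X^-_t\|_2^2$.*

(ii) *Let $X$ be any solution, and let $\mathbb E$ be the conditional expectation onto $\mathcal N_T$. Then $\int f\otimes g\,d\Pi_t=\tau(\mathbb Ef(X_t)\,\mathbb Eg(X_t))$ defines a $0$-overlap. The solution is strong if and only if $m\equiv0$.*

*Proof.* Both bilinear forms are nonnegative on pairs of nonnegative continuous functions, so they define measures.

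For (i), take the inner product of the two formulas (2.5) and use $dS^+a\,dS^-=(1-\varepsilon)\tau(a)\,dt$. This gives (5.1) for $\phi=f\otimes g$.

For (ii), the algebra $\mathcal S_s$ generated by the increments of $S$ after time $s$ is free from $\mathcal M_s$, and $\mathcal N_T=\mathcal N_s*\mathcal S_s$. By (F3), for $a,a'\in\mathcal M_s$ we have $\mathbb Ea\in\mathcal N_s$ and
$$\mathbb E\big(a(S_t-S_s)a'\big)=(\mathbb Ea)(S_t-S_s)(\mathbb Ea').$$
Hence $\mathbb E\int U\#dS=\int((\mathbb E\otimes\mathbb E)U)\#dS$. Apply $\mathbb E$ to (2.5) and take inner products as before. Finally, $m(t)=\|X_t-\mathbb EX_t\|_2^2$. ∎

**Lemma 5.2.** *Every $\varepsilon$-overlap has the following properties.*

(i) $m'(t)=\varepsilon+2\int b[x,x']\,d\nu_t$.

(ii) *If $\varepsilon=0$ and $w=(\partial f)^2$ with real $f\in C^2$, then $\frac d{dt}\int w\,d\nu_t\le\int\mathcal Lw\,d\nu_t$.*

(iii) *There is $C_0$, depending only on $I$, such that for all nonnegative $w\in C^6(I^2)$,*
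$$\frac d{dt}\int w\,d\nu_t\ge\int\mathcal Lw\,d\nu_t-C_0\|w\|_{C^6}\,m(m+\varepsilon).$$

*Proof.* Part (i) is (5.1) with $\phi=h^2/2$.

Let $\Delta$ be the diagonal coupling of $\mu_t$, and put $Q=\Delta-\Pi_t$. By symmetry,
$$\int k\,dQ=\frac12\int\big(k(x,x)+k(x',x')-k(x,x')-k(x',x)\big)\,d\Pi_t .$$
Therefore
$$\int f\otimes g\,dQ=\int\partial f\,\partial g\,d\nu_t,\qquad\Big|\int k\,dQ\Big|\le m\,\|\partial_x\partial_{x'}k\|_\infty.\tag{5.2}$$
We claim that for symmetric $w\in C^6$ and $\phi=h^2w/2$,
$$\frac d{dt}\int w\,d\nu_t=\int\mathcal Lw\,d\nu_t+B_\phi(Q,Q)-\varepsilon B_\phi(\Pi_t,\Pi_t).\tag{5.3}$$

First let $w=(\partial f)^2$ with $f$ a polynomial. Then $\phi[x,y;x',y']=-f[x,y]f[x',y']$. By (2.1) and (5.2),
$$\int(\mathcal A_x+\mathcal A_{x'})\phi\,d\Pi_t=2\int\partial f\,\partial(\mathcal Af)\,d\nu_t-B_\phi(\Delta,\Delta),$$
$$-2B_\phi(Q,\Delta)=2\iint f[x,x',y]^2\,\mu_t(dy)\,d\nu_t.$$
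Expanding $B_\phi(\Delta-Q,\Delta-Q)$ and using (2.3) gives (5.3).

A symmetric polynomial $\sum c_{ij}x^ix'^j$ that vanishes on the diagonal equals $-\frac12\sum c_{ij}(x^i-x'^i)(x^j-x'^j)$. So polarization extends (5.3) to all symmetric polynomials $w$, and density extends it to $C^6$.

For $w=(\partial f)^2$, the number $-B_\phi(Q,Q)$ is the tensor square of the positive semidefinite form in (5.2), evaluated at $\partial f$. It is therefore nonnegative. This proves (ii) for polynomials, and approximation in $C^2$ gives the general case.

For (iii) we may symmetrize $w$. Two applications of (5.2) give $|B_\phi(Q,Q)|\le C\|w\|_{C^6}m^2$. Also, $-B_\phi(\Pi_t,\Pi_t)$ differs by at most $C\|w\|_{C^6}m$ from $-B_\phi(\Delta,\Delta)=\iint w\,d\mu_t\,d\mu_t\ge0$. ∎

## 6. Failure of pathwise uniqueness

We begin with the instability of a periodic density. Put $\Theta(x,x')=\langle x\rangle^{-2}\langle x'\rangle^{-2}$.

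**Lemma 6.1.** *Let $a>0$ be sufficiently small, and put $p(x)=1+a\cos x$. There are $\lambda,R>0$ and a nonnegative $W\in C_b^6(\mathbb R^2)$ with the following property. If $\sigma\ge0$ is bounded and compactly supported, and*
$$\sigma=p\ \text{ on }[-R,R],\qquad\int_{|y|>R}\sigma(y)\,y^{-2}dy\le6/R,\tag{6.1}$$
*then $\mathcal L_\sigma W\ge\lambda W+\Theta$ at all $x\neq x'$ where $H\sigma(x)$ and $H\sigma(x')$ exist.*

*Proof.* Constants may depend on $a$. Integrals against $p$ are truncated symmetrically at infinity, and (2.3) for $p$ follows by passing to the limit. Since $Hp=\pi a\sin x$, the zero-order coefficient $V=-2(Hp)[x,x']$ of $\mathcal L_p$ is bounded.

*Step 1: a strict subsolution.* On $2\pi$-periodic functions, $L_pu=-\pi(|D|(pu)-u|D|p)$. This is an $O(a)$ perturbation of $-\pi|D|$. So it is an isomorphism from the odd functions in the periodic Sobolev space of order $10$ onto those of order $9$. Let $g$ be the odd solution of $L_pg=\pi a\sin x$. It is nonconstant, of class $C^8$, and satisfies $|g'|\le1/2$.

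Since $L_px=-\pi a\sin x$, we have $L_p(x+g)=0$. Put $\psi=1+\partial g\in[1/2,3/2]$. By (2.3),
$$\mathcal L_p\psi^2=2\Gamma,\qquad\Gamma(x,x')=\int g[x,x',y]^2p(y)\,dy.$$
We claim that
$$c\langle h\rangle^{-2}\le\Gamma\le C\langle h\rangle^{-2}.\tag{6.2}$$
For $|h|\ge1$, the upper bound follows from $g[x,x',y]=(g[x,y]-g[x',y])/h$ and $|g[x,y]|\le C\langle y-x\rangle^{-1}$. For $|h|\le1$, it follows from $|g[x,x',y]|\le C\langle y-x\rangle^{-1}$. For the lower bound, write
$$g[x,x',y]=\frac{g(y)-\ell(y)}{(y-x)(y-x')},\tag{6.3}$$
with $\ell$ affine, and integrate over $[x,x+2\pi]$. On this interval, the $L^2$ distance from $g$ to the affine functions is bounded below uniformly in $x$.

*Step 2: an approximate logarithm.* By (2.4), $\mathcal L_p(\psi^2\phi)=2\Gamma\phi+\mathcal R\phi$, where
$$\mathcal R\phi=\mathrm{p.v.}\!\int\Big[\psi(y,x')^2\frac{\phi(y,x')-\phi(x,x')}{(y-x)^2}+\psi(x,y)^2\frac{\phi(x,y)-\phi(x,x')}{(y-x')^2}\Big]p(y)\,dy.$$
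Set $l(h)=\log\langle h\rangle$ and $\theta(x,x')=l(h)+l'(h)(g(x)-g(x'))$. We claim that
$$|\mathcal R\theta|\le C\langle h\rangle^{-7/4}.\tag{6.4}$$
This is clear for $|h|\le2$, so let $|h|>2$. By symmetry it suffices to treat the first half of $\mathcal R\theta$. With $u(y)=l(y-x')$, that half equals $L_pu(x)+l'(h)L_pg(x)+T_1+T_2$, where
$$T_1=\mathrm{p.v.}\!\int\big(\psi(y,x')^2-1\big)\frac{\theta(y,x')-\theta(x,x')}{(y-x)^2}\,p(y)\,dy,$$
$$T_2=\mathrm{p.v.}\!\int\big(g(y)-g(x')\big)\frac{u'(y)-u'(x)}{(y-x)^2}\,p(y)\,dy.$$
The function $\psi(y,x')^2-1$, its first $y$-derivative, and the first two $y$-derivatives of $\theta(y,x')$ are all $O(\langle y-x'\rangle^{-1})$. Also $|u^{(j)}(y)|\le C\langle y-x'\rangle^{-j}$ for $j=1,2,3$.

Split both integrals at $|y-x|=1$ and $|y-x|=|h|/2$. By Taylor's formula, the inner region contributes $O(h^{-2})$. The middle region contributes $O(h^{-2}\log|h|)$. The outer region contributes at most
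$$C\int_{|y-x|>|h|/2}\Big(\frac{\log(|h|+|y-x'|)}{\langle y-x'\rangle}+\frac1{|h|}\Big)\frac{dy}{(y-x)^2}\le Ch^{-2}\log^2|h|.$$

Next, $|D|l=-\langle h\rangle^{-2}$, as is seen from the harmonic extension of $\log|h+i|$. Hence
$$L_pu(x)=\pi\langle h\rangle^{-2}-\pi a\,l'(h)\sin x+a\int u[x,x,y]\cos y\,dy.$$
The middle term cancels $l'(h)L_pg(x)$. After an integration by parts, the last integral is at most $\int|u[x,x,y,y]|\,dy$. For $|y-x|\le|h|/2$ this integrand is $O(|h|^{-3})$. Elsewhere we use
$$u[x,x,y,y]=\frac{u'(x)+u'(y)-2u[x,y]}{(y-x)^2}.$$
The total is $O(h^{-2}\log|h|)$, which proves (6.4).

*Step 3: localization to a strip.* Let $\phi=e^{-\gamma\theta}$ with $0<\gamma<1$. We have $e^{-\gamma s}-1+\gamma s\ge\frac13\gamma^21_{\{s\ge1\}}$. Also $\theta(y,x')-\theta(x,x')\ge1$ once $|y-x|\ge C\langle h\rangle$. With (6.2) and (6.4), this gives
$$\mathcal L_p(\psi^2\phi)\ge\phi\,\big(c\langle h\rangle^{-2}+c\gamma^2\langle h\rangle^{-1}-C\gamma\langle h\rangle^{-7/4}\big),$$
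with $c,C$ independent of $\gamma$. Now $\langle h\rangle^{-2}+\gamma^2\langle h\rangle^{-1}\ge\gamma^{1/2}\langle h\rangle^{-7/4}$. Fixing $\gamma$ small, we obtain $\mathcal L_p(\psi^2\phi)\ge c\langle h\rangle^{-1-\gamma}$.

For small $\delta>0$, the function $w_0=\psi^2(\phi-\delta)$ therefore satisfies $\mathcal L_pw_0\ge c\langle h\rangle^{-2}$, by (6.2). It is positive on the diagonal and negative outside a strip $\mathcal S=\{|h|\le R_0\}$.

Let $\Xi$ be smooth and convex, zero on $(-\infty,0]$, positive on $(0,\infty)$, and affine on $[\delta',\infty)$. Then $0\le s\Xi'(s)-\Xi(s)\le\delta'\Xi'(s)$. By convexity, $w_1=\Xi(w_0)$ satisfies
$$\mathcal L_pw_1\ge\Xi'(w_0)\big(\mathcal L_pw_0-\delta'\|V\|_\infty\big).$$
For small $\delta'$, this is positive wherever $w_1>0$. Where $w_1=0$, positivity of $\mathcal L_pw_1$ follows directly from (2.4). Since $\mathcal L_pw_1$ is continuous on $\mathbb R^2$ and invariant under the shift $(2\pi,2\pi)$, we get $\mathcal L_pw_1\ge2c_0>0$ on $\mathcal S$.

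*Step 4: localization along the strip.* Put $\zeta(x)=e^{-\kappa\langle x\rangle}\chi(x/R_1)$ and $w_2(x,x')=\zeta(x)w_1(x,x')$, where $R_1\ge\max(1/\kappa,R_0+1)$. On $\mathcal S$,
$$\mathcal L_pw_2=\zeta\,\mathcal L_pw_1+\mathrm{p.v.}\!\int w_1(y,x')\frac{\zeta(y)-\zeta(x)}{(y-x)^2}\,p(y)\,dy.$$
Only $|y-x|\le2R_0$ contributes, so the integral is at most $C\kappa e^{-\kappa\langle x\rangle}$ in absolute value. Fix $\kappa$ small. Then
$$\mathcal L_pw_2\ge c_0\zeta-c_0e^{-\kappa\langle x\rangle}1_{\{|x|>R_1\}}\quad\text{on }\mathcal S.$$
Off $\mathcal S$, formula (2.4) gives $\mathcal L_pw_2\ge0$. It gives $\mathcal L_pw_2\ge c\Theta$ if the point also lies in $\mathcal C=\{\min(|x|,|x'|)\le1\}$. Altogether,
$$\mathcal L_pw_2\ge2\lambda w_2+c_1\Theta1_{\mathcal C}-o(1)\,\Theta\qquad(R_1\to\infty),\tag{6.5}$$
with $\lambda\in(0,1]$ and $c_1>0$ independent of $R_1$.

Put $R=6R_1$, and let $\sigma$ satisfy (6.1). The function $w_2$ is supported in $[-R/2,R/2]^2$. So for large $R$,
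$$\mathcal L_\sigma w_2-\mathcal L_pw_2=-w_2\int_{|y|>R}\Big(\frac1{y-x}-\frac1{y-x'}\Big)^2(\sigma-p)(y)\,dy\ge-\frac CR\,w_2\ge-\lambda w_2.\tag{6.6}$$

*Step 5: positivity everywhere.* Fix a nonzero $\varphi\in C_c^\infty(-1,1)$. The function $L_\sigma\varphi$ is bounded and Lipschitz, uniformly in $\sigma$ and $R$. Since $\partial\varphi=0$ off $\mathcal C$,
$$(\partial\varphi)^2+|\partial\varphi\,\partial(L_\sigma\varphi)|\le C\,\Theta1_{\mathcal C}.$$
Formula (6.3) for $\varphi$, integrated over $[-1,1]$, gives $\int\varphi[x,x',y]^2\sigma(y)\,dy\ge c\Theta$. Thus, by (2.3),
$$\mathcal L_\sigma\big((\partial\varphi)^2\big)\ge(\partial\varphi)^2+c_2\Theta-C_2\Theta1_{\mathcal C},$$
with $c_2,C_2$ independent of $\sigma$ and $R$. Combine this with (6.5) and (6.6). For $R$ large, a constant multiple of $w_2+(c_1/C_2)(\partial\varphi)^2$ is the required $W$. ∎

We now turn a sequence of such instabilities into non-uniqueness.

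**Lemma 6.2.** *Let $\rho^N$ be smooth probability densities supported in a compact interval $I$, with $\rho^N\to\rho$ and $-H\rho^N\to b$ uniformly. Form $\mathcal L$ with $b$ and $\rho\,dx$. Suppose there are $w_n\ge0$, $\lambda_n>0$ and $\Lambda_n\uparrow\infty$ such that*
$$\|w_n\|_{C^6(I^2)}\le\Lambda_n,\qquad\mathcal Lw_n\ge\lambda_nw_n+1\ \text{ on }I^2\cap\{h\ne0\},\qquad\sum_n\frac{\log\Lambda_{n+1}}{\lambda_n}<\infty .$$
*Then, for the initial law $\rho\,dx$ and every $T>0$, pathwise uniqueness fails and no solution is strong.*

*Proof.* Fix $\varepsilon>0$. Solve the equation with drift $-H\rho^N$ on $[0,\infty)$, using the noises $S^\pm$ and a common initial value of density $\rho^N$. Both solutions have constant spectral law, by Lemma 4.3. The automorphism $S^2\mapsto-S^2$ exchanges them, so their overlap is symmetric. By Remark 3.1 and Lemma 5.1(i), we obtain solutions $X^\pm$ with drift $b$ and spectral density $\rho$ at all times, together with their $\varepsilon$-overlap. Lemma 5.2(i) gives
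$$|m'-\varepsilon|\le C\sqrt m.\tag{6.7}$$
In particular, $m$ is Lipschitz uniformly in $\varepsilon$.

Put $\delta_n=(4C_0\Lambda_n)^{-1}$ and $t_n=\inf\{t:m(t)\ge\delta_n\}$. Take $\varepsilon=\delta_k$ with $k$ large. For $n\le k$, Lemma 5.2(iii) shows that $Z_n(t)=\int w_n\,d\nu_t$ satisfies
$$Z_n'\ge\lambda_nZ_n+m/2,\qquad0\le Z_n\le(4C_0)^{-1}\qquad\text{on }[0,t_n].$$
Suppose $m(s)=\delta>0$ at some $s\le t_n$. Since $m$ is Lipschitz and $m(0)=0$, we have $Z_n(s)\ge\frac12\int_0^sm\ge c\delta^2$. Exponential growth then forces
$$t_n\le s+\lambda_n^{-1}\log(C/\delta^2).\tag{6.8}$$

By (6.7), $m$ reaches $c\varepsilon^2$ by time $C\varepsilon$. Apply (6.8) first at level $k$ with this value, and then at each lower level $j$ with $\delta=\delta_{j+1}$. For large $n$ we get
$$t_n\le C\delta_k+C\sum_{j\ge n}\lambda_j^{-1}\log\Lambda_{j+1}.$$
Fix $n$ so that the second term is less than $T/2$. For every large $k$, there is then a time in $[0,T]$ at which $\|X^+-X^-\|_2^2=2\delta_n$.

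Take an ultraproduct as $k\to\infty$. The two noises become equal, and the initial values are equal. By (3.1), the two solutions differ at the ultralimit of these times. So pathwise uniqueness fails. Since $\rho$ is bounded, Lemma 4.2 shows that no solution is strong. ∎

We can now prove our main result.

**Theorem 6.1.** *Let $\omega$ be continuous, concave and nondecreasing on $[0,\infty)$, with $\omega(0)=0$ and $\omega>0$ elsewhere. Let $C^\omega$ be the class of bounded functions with $|b(x)-b(x')|\le C\omega(|x-x'|)$ for some $C$.*

(i) *If $\int_0^1dr/\omega(r)=\infty$, then for all $b\in C^\omega$ and all $\mu_0$, equation (1.1) has a strong solution and pathwise uniqueness holds.*

(ii) *If $\int_0^1dr/\omega(r)<\infty$, there are $b\in C^\omega$, smooth off the origin, and $\mu_0$ with a continuous compactly supported density, such that for every $T>0$ pathwise uniqueness fails and no solution is strong.*

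*Proof.* (i) For self-adjoint $Y\ne Y'$, let $\Pi$ represent the form $\tau(f(Y)g(Y'))$, and put $s=\|Y-Y'\|_2$. Since $\omega(|h|)\le(1+|h|/s)\,\omega(s)$,
$$\|b(Y)-b(Y')\|_2^2=\int(b(x)-b(x'))^2\,d\Pi\le C\omega(s)^2.$$
Osgood's lemma now gives pathwise uniqueness. It also shows that any solution is the $L^2$ limit of the strong solutions with mollified drifts, and hence is strong.

(ii) Put $r_n=\exp(-2^n)$ and $\ell_n=\omega(r_n)/r_n$. By concavity, $\int_{r_n}^{r_{n-1}}dr/\omega(r)\ge2^{n-1}/\ell_n$. Hence
$$\sum_n2^n/\ell_n<\infty.\tag{6.9}$$
Fix $a$ and take $\lambda,R,W$ from Lemma 6.1. Put $q=p\,\chi(\cdot/R)$ and $y_n(x)=(x-1/n)/r_n$. Define
$$\rho=\frac1Z\sum_{n\ge n_0}\omega(r_n)\,q\circ y_n,\qquad b=-\frac1Z\sum_{n\ge n_0}b_n,\qquad b_n=\omega(r_n)\,(Hq)\circ y_n,$$
where $Z$ normalizes $\rho$. The intervals $J_n$ with centre $1/n$ and radius $1/(4n^2)$ are disjoint. We choose $n_0$ so that the $n$th bump lies in the middle half of $J_n$. Both series converge uniformly, so the normalized partial sums can serve as $\rho^N$. The drift is smooth off the origin.

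We check that $b\in C^\omega$. We have $|Hq(y)|\le C\langle y\rangle^{-1}$ and $|(Hq)'(y)|\le C\langle y\rangle^{-2}$. Therefore
$$|b_n(x)-b_n(x')|\le C\omega(r_n)\min(1,|h|/r_n)\le C\omega(|h|).$$
On the complement of $J_n$, the function $b_n$ is Lipschitz with the summable constant $Cn^4r_n$. At most two of the $J_n$ meet $\{x,x'\}$, so $b\in C^\omega$.

The rescaled density $\sigma_n(y)=Z\rho(1/n+r_ny)/\omega(r_n)$ equals $p$ on $[-R,R]$. The $n$th bump contributes at most $4/R$ to the integral in (6.1). The others contribute at most $C\ell_n^{-1}\sum_kk^4r_k$, which tends to zero. So (6.1) holds for large $n$.

Set $w_n(x,x')=Cr_n^{-4}W(y_n(x),y_n(x'))$. Rescaling (2.4) turns $\mathcal L_\rho$ into $Z^{-1}\ell_n\mathcal L_{\sigma_n}$. Moreover, $\Theta(y_n(x),y_n(x'))\ge cr_n^4$ on $I^2$. Thus the first two conditions of Lemma 6.2 hold with
$$\lambda_n=\lambda\ell_n/Z,\qquad\Lambda_n=Cr_n^{-10}.$$
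The third follows from (6.9). ∎

**Remark 6.1.** Taking $\omega(r)=r\log^2(1/r)$ near zero gives a drift that is Hölder of every order below one. For this drift, (1.2) has a unique strong solution for every $N$.

In this example the density vanishes at the singular point. For continuous drifts it need not vanish there.

**Theorem 6.2.** *There are a bounded continuous $b$, smooth off the origin, and a continuous compactly supported probability density $\rho$ with $\rho(0)>0$, with the following properties. Every solution with initial density $\rho$ has density $\rho$ at all times. For every $T>0$, pathwise uniqueness fails and no such solution is strong.*

*Proof.* Let $a_n\to0$ so slowly that the objects of Lemma 6.1 satisfy
$$R(a_n)\le n,\qquad\lambda(a_n)\ge1/n,\qquad\|W_{a_n}\|_{C^6}\le n$$
for large $n$. Put $r_n=2^{-n}$ and $q_n(y)=a_n\cos y\,\chi(y/R(a_n))$. With $y_n$ and $J_n$ defined as before, let
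$$\rho=\frac1Z\Big(\chi+\sum_{n\ge n_0}q_n\circ y_n\Big),\qquad b=-\frac1Z\Big(H\chi+\sum_{n\ge n_0}(Hq_n)\circ y_n\Big).$$
We have $\|Hq_n\|_\infty\le C\|\hat q_n\|_{L^1}\le Ca_n$, and $|(Hq_n)\circ y_n|\le Cn^3r_n$ off $J_n$. So both series converge uniformly.

The function $Z\rho(1/n+r_ny)$ is at most $2$, and it satisfies (6.1) for the parameter $a_n$. Rescaling $W_{a_n}$ as before gives the hypotheses of Lemma 6.2 with $\lambda_n=2^n/(nZ)$ and $\Lambda_n=Cn2^{10n}$. The inequality for $\mathcal Lw_n$ extends to $x=0$ and $x'=0$ by continuity. The solutions constructed in that lemma have density $\rho$ at all times, and so do all others, by Lemma 4.2. ∎

## 7. Existence of strong solutions in the bulk

By Lemma 5.1(ii), a solution is strong once its $0$-overlap stays on the diagonal. In view of Lemma 5.2(i), we need to control the time that $\nu$ spends near the diagonal above $\Sigma$. The following Krylov-type estimate does this.

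Suppose that $\rho_t\ge c$ for $t\in[t_0,t_1]$ on a finite union $J\supset\Sigma$ of bounded open intervals. Here $t_0>0$, or else $t_0=0$ and $\rho_0$ is Hölder. Choose $\chi_0\in C_c^\infty(J)$, with values in $[0,1]$ and equal to one near $\Sigma$. Let $U$ be the set of $(x,x')$ such that $\chi_0=1$ between $x$ and $x'$. Assumption 3.1 gives a constant $K$ with
$$|b[x,x']|\le K\big(1+1_U|h|^{\alpha-1}\big)\quad\text{on }I^2.\tag{7.1}$$

**Lemma 7.1.** *In this situation, every $0$-overlap satisfies, for $t\in[t_0,t_1]$,*
$$\int_{t_0}^t\!\int_U|h|^{\alpha-1}\,d\nu_s\,ds\le C\Big(m(t_0)+\int_{t_0}^tm(s)\,ds\Big),\tag{7.2}$$
*and $m(t)\le e^{CK}m(t_0)$. The constant $C$ depends only on $I,J,\chi_0,c,t_1$, the constants of Lemma 4.1, and upper bounds for $K$ and the Hölder norm of $b$.*

*Proof.* Put $\gamma=\alpha/2$, and take the exponent of Lemma 4.1 with $\beta<\min(\alpha,1/2)$. Define
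$$f_k(x)=\int_0^x\chi_0(u)e^{iku}du,\qquad w=\int_1^\infty|\partial f_k|^2k^{-1-\gamma}dk .$$
We have $|f_k|\le C/k$, $|f_k'|\le1$ and $|f_k''|\le Ck$. So $0\le w\le1/\gamma$, and $h^2\mathcal L|\partial f_k|^2$ is bounded uniformly in $k$, by (2.3). The functions $|\partial f_k|^2$ are also uniformly $C^2$ near each off-diagonal point. We may therefore apply Lemma 5.2(ii) to the real and imaginary parts of $f_k$ and integrate in $k$:
$$\int w\,d\nu_t\le\int w\,d\nu_{t_0}+\int_{t_0}^t\!\int\mathcal Lw\,d\nu_s\,ds.\tag{7.3}$$

The integral $\int_1^\infty\cos(ku)k^{-1-\gamma}dk$ equals a smooth function minus $c_\gamma|u|^\gamma$, with $c_\gamma>0$. Hence $w=w_*-q|h|^\gamma$, where $w_*$ is smooth and
$$q(x,x')=c_\gamma\int_0^1\!\!\int_0^1\chi_0(x'+sh)\,\chi_0(x'+s'h)\,|s-s'|^\gamma\,ds\,ds'.$$
The function $q$ is smooth and nonnegative, and it is a positive constant on $U$.

Write $\mathcal L_0=\mathcal A_x+\mathcal A_{x'}$. In the product rule (2.1) for $q|h|^\gamma$, the integral terms are bounded, because $\int|x-y|^{\gamma-1}\mu_t(dy)$ is bounded. Thus
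$$\mathcal L_0w\le C-q\,\mathcal L_0|h|^\gamma.$$
The last term is bounded when $|h|$ is bounded below. If $|h|$ is small and $q\ne0$, the segment from $x$ to $x'$ lies in a fixed compact subset of $J$. There we write $\mathcal A=L_{\rho_t}+v\,\partial_x$, where $v=b+H\rho_t$ is $\beta$-Hölder.

The first-order terms contribute $\gamma\operatorname{sgn}(h)|h|^{\gamma-1}(v(x)-v(x'))$, which is $O(|h|^{\gamma+\beta-1})$. Also $|\rho_t(y)-\rho_t(x)|\le C|y-x|^\beta$ for all real $y$. Since $\gamma+\beta<1$, scaling shows that freezing the density in $L_{\rho_t}$ causes an error of the same order. Therefore
$$\mathcal L_0|h|^\gamma=c_\gamma'\big(\rho_t(x)+\rho_t(x')\big)|h|^{\gamma-1}+O(|h|^{\gamma+\beta-1}),$$
where
$$c_\gamma'=\int_0^\infty\frac{|1+u|^\gamma+|1-u|^\gamma-2}{u^2}\,du>\gamma\int_0^\infty\frac{\log|1-u^2|}{u^2}\,du=0.$$
So $\mathcal L_0w\le C-c1_U|h|^{\gamma-1}$. By (7.1) and $\gamma<\alpha$, a bound of the same form holds for $\mathcal Lw$. Inserting it in (7.3) proves (7.2).

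Lemma 5.2(i), (7.1) and (7.2) now give $m(t)\le(1+CK)m(t_0)+CK\int_{t_0}^tm$. Gronwall's inequality completes the proof. ∎

**Theorem 7.1.** *Let Assumption 3.1 hold, together with one of the following conditions.*

(a) *The law $\mu_0$ has a Hölder density on $\mathbb R$ that is positive on $\Sigma$.*

(b) *We have $X_0=0$, $\Sigma=\{0\}$ and $|\partial_xb(t,x)|\le C|x|^{\alpha-1}$ almost everywhere.*

*Then $T^*=\inf\{t>0:\min_\Sigma\rho_t=0\}$ is positive, where $\inf\emptyset=\infty$. On every interval $[0,T]$ with $T<T^*$, equation (1.1) has a strong solution and pathwise uniqueness holds.*

*Proof.* Take a solution from Remark 3.1 and its $0$-overlap from Lemma 5.1(ii). By Lemmas 4.1 and 4.2, the densities do not depend on the solution, and it suffices to show that $T^*>0$ and $m\equiv0$ on $[0,T]$.

In case (a), $\rho$ is jointly continuous up to time zero. Hence $T^*>0$, and $\rho_t\ge c$ near $\Sigma$ for $t\le T$. Lemma 7.1 with $t_0=0$ gives $m\equiv0$.

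In case (b), consider $X^{(s)}_t=s^{-1/2}X_{st}$ for $t\le2$ and small $s$. It solves (1.1) with drift $s^{1/2}b(st,s^{1/2}x)$. The Hölder norm of this drift is $O(s^{1/2})$. So is its constant $K$ in (7.1), for $J=(-1,1)$ and a fixed $\chi_0$.

By Lemma 4.1, the densities of $X^{(s)}_t$ for $1\le t\le2$ are equicontinuous. By (F1), they converge uniformly to the semicircular densities as $s\to0$. They are therefore bounded below on $J$ for small $s$, which proves $T^*>0$.

Lemma 7.1 applied to the rescaled overlap gives $m(2s)\le\exp(Cs^{1/2})\,m(s)$. Iterating, $m(s)\le Cm(2^{-j}s)$ for every $j$. Hence $m(s)=0$ for all small $s$. One more application of Lemma 7.1, on $[s,T]$, finishes the proof. ∎

**Remark 7.1.** Case (b) contains Peano's drift $b(x)=\operatorname{sgn}(x)(|x|\wedge1)^\alpha$ for every $\alpha\in(0,1)$. Theorem 6.1 shows that positivity of the density on $\Sigma$ cannot be dropped from Theorem 7.1. Theorem 6.2 shows that the Hölder conditions cannot be replaced by continuity. We have not determined the critical modulus in the bulk, nor the critical exponent at a square-root edge of the spectrum.
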